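\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumitem,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exact}{\mathsf{Exact}}
\newcommand{\Approx}{\mathsf{Approx}}

\title{Induced Subgraphs of Ramsey Graphs with a Prescribed Number of Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is $C$-Ramsey if it has no clique or independent set of size $C\log_2 n$. Erd\H{o}s and McKay conjectured, and Kwan, Sah, Sauermann and Sawhney proved, that such a graph has an induced subgraph with any given number of edges up to $\Omega(n^2)$. For triangles, Tran asked the weaker question of whether $\Omega(n^3)$ different counts must occur.

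We answer this question and prove the analogue of the Erd\H{o}s--McKay conjecture for every clique. For fixed $r$ and $C$, if a $C$-Ramsey graph contains $N$ copies of $K_r$, then every integer between $0$ and $(1-o(1))N$ is the number of copies of $K_r$ in one of its induced subgraphs. We also show that the number of copies of $K_r$ in a random induced subgraph takes no value with probability more than $n^{1/2-r+o(1)}$, and this exponent is best possible.
\end{abstract}

\section{Introduction}

For a graph $G$ and a set $U\subseteq V(G)$, let $k_r(U)$ be the number of $r$-cliques contained in $U$, and write $k_r(G)=k_r(V(G))$. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. An $n$-vertex graph is \emph{$C$-Ramsey} if it has no homogeneous set of size at least $C\log n$, where logarithms are in base $2$. Random graphs are the standard examples, and a long line of work shows that all Ramsey graphs share some of their features. It begins with the theorem of Erd\H{o}s and Szemer\'edi \cite{ES} that their density is bounded away from $0$ and $1$.

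Erd\H{o}s and McKay (see \cite{Erd92}) conjectured that in a $C$-Ramsey graph $k_2(U)$ takes every integer value between $0$ and $\delta n^2$, for some $\delta=\delta(C)>0$. Alon, Krivelevich and Sudakov \cite{AKS} obtained all values up to $n^{\delta}$. Narayanan, Sahasrabudhe and Tomon \cite{NST} found $n^{2-o(1)}$ different values, and Kwan and Sudakov \cite{KS} improved this to $\Omega(n^2)$. The conjecture was proved by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}, who obtained all values up to $(1-o(1))k_2(G)$.

These results concern edges, that is, a quadratic polynomial in the indicator vector of $U$. In \cite[Section~5]{KS}, Kwan and Sudakov recorded a question of Tran about the next case: does every $C$-Ramsey graph have $\Omega(n^3)$ induced subgraphs with different numbers of triangles? We are not aware of any progress on this question. Our main theorem answers it, for every clique and in the stronger form of Erd\H{o}s and McKay.

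\begin{theorem}\label{thm:main}
For every integer $r\ge2$ there is $\gamma>0$ such that the following holds for every $C>0$ and every sufficiently large $n$. If $G$ is an $n$-vertex $C$-Ramsey graph and $x$ is an integer with
\[
0\le x\le k_r(G)-n^{r-\gamma},
\]
then some induced subgraph of $G$ contains exactly $x$ copies of $K_r$.
\end{theorem}

\begin{remark}
We have $k_r(G)=\Omega(n^r)$ by Lemma~\ref{lem:cliques}. Hence $k_r(U)$ takes $(1-o(1))k_r(G)=\Omega(n^r)$ different values. Some margin below $k_r(G)$ is necessary, since in a typical $G_{n,1/2}$ deleting any vertex destroys $\Omega(n^{r-1})$ cliques. We have not optimised $\gamma$. The new cases are $r\ge3$. For $r=2$ the argument gives a different and much shorter proof of the Erd\H{o}s--McKay conjecture.
\end{remark}

The proof in \cite{KSSS} goes through \emph{anti-concentration}. Let $V_p$ contain each vertex of $G$ independently with probability $p$. It is shown there that the point probabilities of $k_2(V_p)$ are $O(n^{-3/2})$, with a matching lower bound near the mean; this strengthens earlier work of Kwan and Sauermann \cite{KSa}. One ingredient is a small-ball inequality for Gaussian quadratic forms. Its proof uses diagonalisation, and the authors note that higher degrees would need new ideas. For $r\ge3$, Fox, Kwan and Sauermann \cite[Section~5]{FKS} studied clique counts in random subsets of a typical random graph. For an arbitrary Ramsey graph, general polynomial Littlewood--Offord inequalities \cite{MNV,Gre} give at best $O(n^{-1/2})$. We determine the correct exponent.

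\begin{theorem}\label{thm:anti}
Fix an integer $r\ge2$ and $C,\lambda,\eps>0$. If $n$ is sufficiently large, $G$ is an $n$-vertex $C$-Ramsey graph and $\lambda\le p\le1-\lambda$, then
\[
\max_{x}\Pr\big(k_r(V_p)=x\big)\le n^{1/2-r+\eps}.
\]
\end{theorem}

The variance of $k_r(V_p)$ is $O(n^{2r-1})$, so by Chebyshev's inequality the maximum is $\Omega(n^{1/2-r})$. We do not remove the factor $n^{\eps}$, so for $r=2$ the bound of \cite{KSSS} is stronger.

\subsection*{Proof strategy for Theorem~\ref{thm:main}.}
We prove by induction on $r$ a version of the theorem in which the subgraph must lie between two given sets. Call a triple $(U,W,x)$ \emph{$(r,\gamma)$-admissible} if $U\subseteq W\subseteq V(G)$ and $x$ is an integer with
\[
k_r(U)+n^{r-\gamma}\le x\le k_r(W)-n^{r-\gamma}.
\]
Consider the following two statements, each of which becomes weaker as $\gamma$ decreases.
\begin{itemize}[leftmargin=2em]
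\item $\Exact(r,\gamma)$: for every $C>0$, every sufficiently large $n$ and every $(r,\gamma)$-admissible triple in an $n$-vertex $C$-Ramsey graph, there is a set $S$ with $U\subseteq S\subseteq W$ and $k_r(S)=x$.
\item $\Approx(r,\gamma)$: for every $\eps>0$, the same holds with the conclusion $|k_r(S)-x|\le n^{\eps}$.
\end{itemize}

\begin{theorem}\label{thm:between}
For every integer $r\ge1$ there is $\gamma>0$ such that $\Exact(r,\gamma)$ holds.
\end{theorem}

The proof rests on three lemmas. The first two refer to a \emph{$\gamma$-reservoir} $(R,Y)$. This is a pair of disjoint sets, each of size $n^{1-O(\gamma)}$, in which neighbourhoods are well mixed; see Definition~\ref{def:rich}. In both lemmas $G$ is an $n$-vertex $C$-Ramsey graph and $T$ is a uniformly random subset of $R$.

\begin{lemma}\label{lem:fourier}
Fix $r\ge2$, $0<\eta\le1/100$, $0<\gamma\le\eta/(80r^2)$ and $C,K,\eps>0$, and let $n$ be sufficiently large. If $(R,Y)$ is a $\gamma$-reservoir and $Y\subseteq U\subseteq V(G)\setminus R$, then
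\[
\left|\E\left[e^{it\,k_r(U\cup T)}\right]\right|\le n^{-K}\qquad\text{for every}\qquad n^{1-r+2\eta}\le t\le n^{-\eps}.
\]
\end{lemma}

\begin{lemma}\label{lem:bridge}
Fix $r\ge2$, $\beta=1/(100r)$, $0<\gamma\le\beta/(20r)$ and $C>0$, and let $n$ be sufficiently large. For every $(r,\gamma)$-admissible triple $(U,W,x)$ there are a $\gamma$-reservoir $(R,Y)$ inside $W\setminus U$ and a set $U'$ with $U\cup Y\subseteq U'\subseteq W\setminus R$ such that
\[
\Pr\left(|k_r(U'\cup T)-x|\le n^{r-1-\beta/2}\right)\ge n^{-4}.
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Let $r\ge2$ and $0<\gamma'\le1/100$. If $\Exact(r-1,\gamma')$ and $\Approx(r,\gamma')$ hold, then $\Exact(r,\gamma)$ holds with $\gamma=\gamma'/(10r(r+2))$.
\end{lemma}

Lemma~\ref{lem:fourier} is proved with the scheme that Cohen Antonir, Hoshen and Zhukovskii \cite{CHZ} used for their local central limit theorem for cliques in sparse random graphs. That scheme builds on the decoupling method of Berkowitz \cite{Ber} and of Sah and Sawhney \cite{SS}. Both the number and the sizes of the decoupled parts are chosen according to the frequency, so that the clique count becomes a sum of independent variables with weights of the right size. The cliques that do not fit this description are removed by a high-moment estimate. In \cite{CHZ} the randomness is in the edges. Here the graph is fixed, the randomness is in the vertices, and the Ramsey property is our only information about the weights.

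\subsection*{Organisation of the paper:}
Section~\ref{sec:overview} outlines the proofs. Sections~\ref{sec:prelim}, \ref{sec:dec} and~\ref{sec:ramsey} contain the probabilistic tools, the decoupling, and the properties of Ramsey graphs that we need. Section~\ref{sec:derive} deduces the three theorems from the three lemmas, which are proved in Sections~\ref{sec:fourier}, \ref{sec:bridge} and~\ref{sec:round}.

\section{Proof overview}\label{sec:overview}

\subsection{The reduction}
We cannot simply apply Fourier inversion to $X=k_r(U\cup T)$. A local central limit theorem can fail already for $r=2$ \cite{KSSS}, and Lemma~\ref{lem:fourier} says nothing about frequencies near $n^{1-r}$ or above $n^{-\eps}$. What the lemma does say is that, after smoothing at a scale slightly above $n^{\eps}$, the law of $X$ has essentially no frequencies above $n^{1-r+2\eta}$. On intervals much shorter than $n^{r-1-2\eta}$ it therefore behaves like a polynomial of bounded degree. If $X$ misses a short window around $x$, interpolation shows that it very rarely comes within $n^{r-1-\beta/2}$ of $x$. This contradicts Lemma~\ref{lem:bridge}, and so $\Approx(r,\gamma)$ follows.

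\subsection{Proof of Lemma~\ref{lem:fourier}}
Take $j$ parts $A_1,\dots,A_{j-1},B$ of size $a$ in $R$, and decouple the first $j-1$. The cliques with one vertex in each part give a linear form $\sum_{v\in B}w_vy_v$ in independent signs. Its weights should have size about $n^{r-j}a^{(j-1)/2}$. We choose $j$ and $a$ so that each $t|w_v|$ is small while $\sum_v t^2w_v^2$ is a positive power of $n$.

We need this to fail with probability at most $n^{-K}$, whereas a single weight gives only a small power of $n$. As in the treatment of edges in \cite{KSSS}, we pass to tuples of vertices with large private neighbourhoods. The weights in such a tuple are conditionally independent.

\subsection{Proof of Lemma~\ref{lem:bridge}}
Adding vertices one at a time changes $k_r$ in steps as large as $n^{r-1}$, and we need a polynomially finer precision. Exchanging two vertices that lie in nearly the same number of cliques gives smaller steps, an idea used for edges in \cite{NST,KS}. A discrepancy argument in the spirit of \cite{EGPS} shows that such exchanges can move $k_r$ by much more than $n^{r-1}$ in total. Thus some sequence of small steps crosses $x$. The important point is that a single family of polynomially many sets works for most outcomes of $T$.

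\subsection{Proof of Lemma~\ref{lem:round}}
Adding a vertex $b$ to $U$ creates $k_{r-1}(N(b)\cap U)$ cliques, and by induction we can prescribe this number exactly. We do so for each vertex of an independent set $B$ of logarithmic size, in such a way that subsets of $B$ realise all values in an interval of length more than $2n^{\eps}$. We then apply $\Approx(r,\gamma')$ using only vertices with no neighbour in $B$. This leaves the prescribed numbers unchanged, and a subset of $B$ corrects the error. This is the step that relies most on the counted graph being complete.

\section{Preliminaries}\label{sec:prelim}

All parameters other than $n$ and $p$ are fixed unless they are defined in terms of $n$, and $n$ is sufficiently large in terms of them. Implicit constants, and the positive constants $c,c',c_1$, may depend on the fixed parameters. We write $N(v)$ for the neighbourhood of $v$. In an $n$-vertex graph, for disjoint sets $U$ and $D$ and for $r\ge1$,
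\begin{equation}\label{eq:lip}
k_r(U)+k_r(D)\le k_r(U\cup D)\le k_r(U)+|D|\,n^{r-1}.
\end{equation}
A \emph{sign} is a uniform random variable on $\{\pm1\}$, and $y_S=\prod_{v\in S}y_v$.

\subsection{Concentration inequalities}
We use the following standard results, together with the Chernoff bound.
\begin{itemize}[leftmargin=2em]
\item \emph{Hypercontractivity} \cite[Chapter~9]{OD}. A polynomial $f$ of degree at most $r$ in independent signs satisfies $\|f\|_q\le(q-1)^{r/2}\|f\|_2$ for $q\ge2$.
\item \emph{Khintchine's inequality}. For independent signs, $\E|\sum_i a_iy_i|\ge(\sum_i a_i^2/2)^{1/2}$.
\item \emph{Bounded differences} \cite{McD}. If $f$ is a function of at most $n$ independent variables, and changing one of them changes $f$ by at most $b$, then $|f-\E f|\le b\sqrt n\log n$ with probability $1-n^{-\omega(1)}$.
\item \emph{Sperner's theorem}. An antichain contains an $O(N^{-1/2})$ proportion of the subsets of an $N$-element set.
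\item \emph{The Erd\H{o}s--Littlewood--Offord inequality} \cite{Erd45}. If at least $N$ of the reals $a_i$ satisfy $|a_i|\ge\lambda>0$, then $\sum_i a_iy_i$ lies in a given interval of length $h\lambda$ with probability $O((h+1)/\sqrt N)$.
\end{itemize}

\begin{lemma}\label{lem:smallball}
Fix an integer $d\ge0$, $c>0$ and $0<\eta<1/2$. Let $I_1,\dots,I_d$ be disjoint sets of size at most $a$. Let $w$ be a polynomial in independent signs indexed by $I_1\cup\dots\cup I_d$, in which every monomial has at most one variable from each $I_i$. If at least $ca^d$ of the coefficients of degree $d$ have absolute value at least $\lambda>0$, then
\[
\Pr\left(|w|<\lambda a^{d(1/2-\eta)}\right)=O_{c,d}(a^{-\eta}).
\]
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. There are at least $ca^{d-1}/2$ tuples $(u_2,\dots,u_d)$ for which at least $ca/2$ choices of $u_1$ give a coefficient of absolute value at least $\lambda$. Expose the signs in $I_1$. For each such tuple, the new coefficient of $y_{u_2}\cdots y_{u_d}$ is an affine form in these signs. By the Erd\H{o}s--Littlewood--Offord inequality, its absolute value is below $\lambda a^{1/2-\eta}$ with probability $O(a^{-\eta})$. By Markov's inequality, with probability $1-O(a^{-\eta})$ this happens for at most half of the tuples. In that case we apply the induction hypothesis with $c/4$ and $\lambda a^{1/2-\eta}$.
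\end{proof}

\subsection{Characteristic functions that are small on an interval}

\begin{lemma}\label{lem:smooth}
For all $r,\eps,\delta,A>0$ there is $K$ such that the following holds for sufficiently large $n$. Let $n^{4\eps}\le s\le n^r$, and let $X$ be an integer-valued random variable with $|\E[e^{itX}]|\le n^{-K}$ whenever $n^{-\delta}/s\le t\le n^{-\eps}$. Then, for every integer $x$:
\begin{enumerate}[label=(\alph*)]
\item if $\Pr(|X-x|\le n^{3\eps})=0$, then $\Pr(|X-x|\le s)\le n^{-A}$;
\item $\Pr(X=x)\le O(n^{2\eps}/s)\cdot\Pr(|X-x|\le2s)+n^{-A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $D$ with $\delta D\ge A+r+1$, and let $K=rD+A+r+1$. Put $\sigma=n^{2\eps}$, let $\nu$ be the centred normal distribution of variance $\sigma^{-2}$, and define
\[
g(u)=\E\left[e^{-(X-u)^2/(2\sigma^2)}\right]=\int\E\left[e^{itX}\right]e^{-itu}\,\mathrm d\nu(t).
\]
Note that $\Pr(X=u)\le g(u)$. Let $g_0(u)$ be the same integral restricted to $|t|\le n^{-\delta}/s$; it is real by symmetry. Since $\nu(|t|>n^{-\eps})=n^{-\omega(1)}$, for all real $u$ we have
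\begin{equation}\label{eq:g0}
|g(u)-g_0(u)|\le2n^{-K}\qquad\text{and}\qquad|g_0^{(D)}(u)|\le(n^{-\delta}/s)^D.
\end{equation}

Under the assumption of (a), $g$ is $n^{-\omega(1)}$ at the $D$ points $x,x+1,\dots,x+D-1$, so $|g_0|\le3n^{-K}$ there. Lagrange interpolation at these points, with the usual remainder term, gives for $|u-x|\le s$
\[
|g_0(u)|\le D(2s)^{D-1}\cdot3n^{-K}+(2s)^D(n^{-\delta}/s)^D=O(n^{-A-r-1}).
\]
Hence $\Pr(X=u)=O(n^{-A-r-1})$ for each of the $O(n^r)$ integers $u$ in this range. This proves (a).

For (b), let $h\le s/D$ be a positive integer. By \eqref{eq:g0}, the $D$-th finite difference of $g_0$ with step $h$ has absolute value at most $n^{-\delta D}$. Therefore
\[
g(x)\le2^D\sum_{i=1}^Dg(x+ih)+O(n^{-A-1}).
\]
Averaging over $h$ gives $g(x)\le O(1/s)\sum_{|u-x|\le s}g(u)+O(n^{-A-1})$, where $u$ runs over integers. As $s\ge n^{2\eps}\sigma$, the sum is at most $O(\sigma)\Pr(|X-x|\le2s)+n^{-\omega(1)}$.
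\end{proof}

\section{The decoupling}\label{sec:dec}

The following inequality is from \cite{Ber}; see also \cite{SS,CHZ}.

\begin{lemma}\label{lem:dec}
Let $\xi,\xi_1,\dots,\xi_d$ be independent, and for each $i$ let $\xi_i^0,\xi_i^1$ be independent copies of $\xi_i$. For a real function $f$, set
\[
\alpha(f)=\sum_{\mathbf v\in\{0,1\}^d}(-1)^{\mathbf v_1+\dots+\mathbf v_d}f(\xi,\xi_1^{\mathbf v_1},\dots,\xi_d^{\mathbf v_d}).
\]
Then $\big|\E[e^{itf(\xi,\xi_1,\dots,\xi_d)}]\big|^{2^d}\le\E\big|\E_\xi[e^{it\alpha(f)}]\big|$.
\end{lemma}

\begin{proof}
For fixed $\xi$, apply the Cauchy--Schwarz inequality once for each of $\xi_1,\dots,\xi_d$. This bounds $|\E[e^{itf}\mid\xi]|^{2^d}$ by $\E[e^{it\alpha(f)}\mid\xi]$. Now average over $\xi$, using Jensen's inequality, and exchange the order of the expectations.
\end{proof}

Let $2\le j\le r$ and $d=j-1$, and let $A_1,\dots,A_d,B$ be disjoint sets of size $a\le n$. Consider a polynomial $X=\sum_Sc_Sy_S$ in independent signs indexed by their union. We take two copies $y_u^0,y_u^1$ of each sign with $u\in A_1\cup\dots\cup A_d$. We write $\E_A$ for the expectation over these copies and $\E_B$ for the expectation over the signs in $B$. The \emph{weight} of $v\in B$ is
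\begin{equation}\label{eq:weight}
w_v=\sum_{(u_1,\dots,u_d)\in A_1\times\dots\times A_d}c_{\{u_1,\dots,u_d,v\}}\prod_{i=1}^d(y_{u_i}^0-y_{u_i}^1),
\end{equation}
and we put $\tilde X=\sum_{v\in B}w_vy_v$.

\begin{corollary}\label{cor:dec}
Suppose that $X$ has degree at most $r$ and that $|c_S|\le n^{r-|S|}$ for every $S$. Then
\[
\left|\E\left[e^{itX}\right]\right|^{2^d}\le\E_A\left|\E_B\left[e^{it(\tilde X+\tilde Z)}\right]\right|,
\]
where $\tilde Z$ is a polynomial of degree at most $r$ whose coefficients have absolute values summing to $O(n^r)$. Moreover,
\[
\|w_v\|_2=O\big(a^{d/2}n^{r-j}\big)\qquad\text{and}\qquad\|\tilde Z\|_2=O\big(a^{(j+1)/2}n^{r-j-1}\big).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:dec} with $\xi=(y_v)_{v\in B}$ and $\xi_i=(y_u)_{u\in A_i}$. We have
\[
\alpha(X)=\sum_Sc_S\,y_{S\cap B}\prod_{i=1}^d\big(y^0_{S\cap A_i}-y^1_{S\cap A_i}\big).
\]
A term vanishes unless $S$ meets every $A_i$. Terms with $S\cap B=\varnothing$ do not affect the modulus of the inner expectation. The remaining sets $S$ meet all $j$ parts. Those of size $j$ contribute $\tilde X$, and we let $\tilde Z$ be the contribution of the larger ones. Each $S$ contributes $2^d$ distinct monomials with coefficients $\pm c_S$, and different sets contribute different monomials. The bounds follow because there are $O(a^\ell)$ sets of size $\ell$ and distinct monomials are orthonormal.
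\end{proof}

\section{Typical properties of Ramsey graphs}\label{sec:ramsey}

In this section $G$ is an $n$-vertex $C$-Ramsey graph. Erd\H{o}s and Szemer\'edi \cite{ES} proved that every sufficiently large $C$-Ramsey graph has edge density bounded away from $0$ and $1$ in terms of $C$. A set of at least $\sqrt n/2$ vertices of $G$ induces a $3C$-Ramsey graph. Hence there is $\eps_0=\eps_0(C)\in(0,1/2]$ such that
\begin{equation}\label{eq:ES}
\text{every set of at least $\sqrt n/2$ vertices has edge density in }[\eps_0,1-\eps_0].
\end{equation}
For the rest of the paper we set $\rho=\eps_0/20$, $J=\lceil4/\eps_0\rceil$ and $M=4J$.

\begin{lemma}\label{lem:cliques}
For fixed $h\ge1$, every set $P$ of at least $n^{2/3}$ vertices satisfies $k_h(P)=\Omega(|P|^h)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ES}, a set $P'$ of at least $\sqrt n$ vertices contains at least $\eps_0|P'|/4$ vertices that have at least $\eps_0|P'|/4$ neighbours in $P'$. Choose the vertices of the clique one at a time, applying this to the common neighbourhood in $P$ of the earlier ones.
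\end{proof}

The notion of richness below, and the proof of Lemma~\ref{lem:rich}, follow Kwan and Sudakov \cite[Section~3]{KS}, who build on \cite{BS,PR}. A version for sets of polynomially small density also appears in \cite{KSSS}.

\begin{definition}\label{def:rich}
A vertex $v$ \emph{splits} a set $P$ if both $P\cap N(v)$ and $P\setminus(N(v)\cup\{v\})$ have size at least $\rho|P|$. A set $R^*$ of at least $n^{2/3}$ vertices is \emph{$\gamma$-rich} if every $P\subseteq R^*$ with $|P|\ge n^{-\gamma/M}|R^*|$ is split by all but at most $\sqrt n$ vertices of $R^*$. A pair of disjoint sets $(R,Y)$ is a \emph{$\gamma$-reservoir} if both lie in a $\gamma$-rich set $R^*$ with $|R^*|\ge n^{1-3\gamma}$, and $|R|,|Y|\ge|R^*|/5$.
\end{definition}

\begin{lemma}\label{lem:rich}
Fix $0<\gamma\le1/10$. Every set $P$ of at least $n^{4/5}$ vertices has a $\gamma$-rich subset of size at least $n^{-\gamma}|P|$.
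\end{lemma}

\begin{proof}
Suppose not. Put $\delta=n^{-\gamma/M}$, $s=\lceil\sqrt n/2\rceil$ and $P_0=P$. For $i=1,\dots,2J$ we construct disjoint sets $S_i,P_i\subseteq P_{i-1}$ with $|S_i|=s$ and $|P_i|\ge\delta^2|P_{i-1}|$. In particular, $|P_i|\ge n^{-\gamma}|P|\ge n^{7/10}$ throughout.

As $P_{i-1}$ is not $\gamma$-rich, it has a subset $P'$ with $|P'|\ge\delta|P_{i-1}|\ge n^{7/10}$ that more than $\sqrt n$ of its vertices fail to split. Among these we find a set $S_i$ of $s$ vertices which all have fewer than $\rho|P'|$ neighbours in $P'$, or all have fewer than $\rho|P'|$ non-neighbours in $P'$. In the first case, let $P_i$ consist of the vertices of $P'\setminus S_i$ with at most $2\rho s$ neighbours in $S_i$. In the second case, use non-neighbours instead. By Markov's inequality, $|P_i|\ge|P'|/2-s\ge\delta^2|P_{i-1}|$.

Some $J$ of the indices fall into the same case. The union of the corresponding sets $S_i$ has density at most $1/J+2\rho<\eps_0$, in $G$ or in its complement. This contradicts \eqref{eq:ES}.
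\end{proof}

\begin{lemma}\label{lem:count}
Fix $\gamma>0$ and a graph $H$ on $\{1,\dots,h\}$. Let $R^*$ be $\gamma$-rich, and let $P_1,\dots,P_h\subseteq R^*$ each have size at least $|R^*|/5$. Then for at least $(\rho^h/2)^h\prod_i|P_i|$ sequences $(v_1,\dots,v_h)\in P_1\times\dots\times P_h$, the map $i\mapsto v_i$ is an induced embedding of $H$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_h$ in order. For each later index, keep the set of candidates that are distinct from the chosen vertices and correctly joined to them. We require $v_i$ to split the candidate sets of all later indices. The candidate set of index $l$ then always has size at least $\rho^h|P_l|\ge n^{-\gamma/M}|R^*|$. So the requirement excludes at most $h\sqrt n$ vertices, which is less than half of the candidates for $v_i$.
\end{proof}

The last lemma of this section will handle small values of $x$.

\begin{lemma}\label{lem:orders}
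There are $C'$ and $m_0$, depending only on $C$, such that $G$ has a $C'$-Ramsey induced subgraph on $m$ vertices for every $m_0\le m\le n$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(40M)$. If $m\ge n^\kappa$, any $m$ vertices induce a $(C/\kappa)$-Ramsey graph. Otherwise, let $R^*$ be a $(1/10)$-rich set of size at least $n^{9/10}$, and sample $v_1,\dots,v_m\in R^*$ uniformly and independently. Put $h=\lceil4\rho^{-1}\log m\rceil$, so that $(1-\rho)^h\le m^{-4}$.

We bound the probability that $2h$ given samples, say $v_1,\dots,v_{2h}$, form a clique. Let $P_i$ be the common neighbourhood of $v_1,\dots,v_{i-1}$ in $R^*$. If $|P_i|\le m^{-4}|R^*|$, let $E_i=P_i$. Otherwise, let $E_i$ be the set of vertices of $R^*$ that do not split $P_i$. Since $m^{-4}\ge n^{-1/(10M)}$, we have $|E_i|\le m^{-4}|R^*|$ in both cases. Suppose that the samples form a clique. Whenever $v_i\notin E_i$, we have $|P_i|>m^{-4}|R^*|$ and $|P_{i+1}|\le(1-\rho)|P_i|$. This can happen at most $h$ times, so $v_i\in E_i$ for at least $h$ indices. The probability is therefore at most $4^hm^{-4h}$.

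The same bound holds for independent sets. Thus some $2h$ samples form a homogeneous set with probability at most $2(4/m^2)^h<1/2$. The samples are distinct with probability at least $1-m^2/|R^*|>1/2$, and the lemma follows.
\end{proof}

\section{Derivation of Theorems~\ref{thm:main}, \ref{thm:anti} and~\ref{thm:between} from Lemmas~\ref{lem:fourier}, \ref{lem:bridge} and~\ref{lem:round}}\label{sec:derive}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
Let $r\ge2$, $\beta=1/(100r)$, $\eta=\beta/8$ and $\gamma=\eta/(80r^2)$. We first prove $\Approx(r,\gamma)$. Fix $0<\eps\le1/10$ and an $(r,\gamma)$-admissible triple $(U,W,x)$. Take $(R,Y)$ and $U'$ from Lemma~\ref{lem:bridge}, and let $X=k_r(U'\cup T)$ and $s=n^{r-1-\beta/2}$. We have $n^{-\beta/4}/s=n^{1-r+2\eta}$. By Lemma~\ref{lem:fourier}, we may therefore apply Lemma~\ref{lem:smooth} with $\delta=\beta/4$, $A=5$ and $\eps/3$ in place of $\eps$. Since $\Pr(|X-x|\le s)\ge n^{-4}$, part (a) shows that $|X-x|\le n^\eps$ with positive probability. As $U\subseteq U'\cup T\subseteq W$, this proves $\Approx(r,\gamma)$.

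The statement $\Exact(1,\gamma)$ holds for every $\gamma$, because $k_1(S)=|S|$. The theorem now follows from Lemma~\ref{lem:round} by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ from Theorem~\ref{thm:between}. If $x\ge n^{r-\gamma}$, apply that theorem to $(\varnothing,V(G),x)$. So assume that $x<n^{r-\gamma}$, and let $x_0$ be a large constant depending on $r$ and $C$.

Take $C'$ from Lemma~\ref{lem:orders}. By Lemma~\ref{lem:cliques}, there is $c>0$ such that every sufficiently large $C'$-Ramsey graph on $m$ vertices has at least $cm^r$ copies of $K_r$. If $x\ge x_0$, let $m=\lceil(2x/c)^{1/r}\rceil$. Then $m_0\le m\le n$ and $m^{r-\gamma}\le x\le cm^r-m^{r-\gamma}$. Hence Theorem~\ref{thm:between} applies to a $C'$-Ramsey induced subgraph on $m$ vertices. If $x<x_0$, then by Lemmas~\ref{lem:rich} and~\ref{lem:count} the disjoint union of $x$ copies of $K_r$ is an induced subgraph of $G$.
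\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
We may assume that $\eps\le1/10$. Let $\eta=\eps/10$ and $\gamma=\eta/(80r^2)$. Generate $V_p$ as follows. Declare each vertex \emph{free} with probability $2\min\{p,1-p\}$, and include each free vertex with probability $1/2$. Exclude the other vertices if $p\le1/2$, and include them otherwise.

With probability $1-n^{-\omega(1)}$ there are at least $\lambda n$ free vertices. They then contain a $\gamma$-rich set $R^*$ of size at least $n^{1-3\gamma}$. Fix $R\subseteq R^*$ of size $\lceil|R^*|/2\rceil$, and expose $U=V_p\setminus R$. With probability $1-n^{-\omega(1)}$, the set $Y=U\cap R^*$ has size at least $|R^*|/5$, so $(R,Y)$ is a $\gamma$-reservoir. Condition on such an outcome, and let $X=k_r(U\cup T)$ and $s=n^{r-1-3\eta}$. Lemma~\ref{lem:fourier} and Lemma~\ref{lem:smooth}(b), with $\eta$ in the roles of both $\eps$ and $\delta$, give
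\[
\Pr(X=x)\le O(n^{1-r+5\eta})\cdot\Pr(|X-x|\le2s)+n^{-r}.
\]
All but $\sqrt n$ vertices of $R$ split $Y$. By Lemma~\ref{lem:cliques}, adding any of them to $T$ increases $X$ by $\Omega(|Y|^{r-1})$, which exceeds $4s$. Once $T$ is fixed on the other vertices of $R$, the outcomes with $|X-x|\le2s$ therefore form an antichain. Sperner's theorem gives $\Pr(|X-x|\le2s)=O(n^{-1/2+2\gamma})$. Since $5\eta+2\gamma<\eps$, the theorem follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:fourier}}\label{sec:fourier}

Fix $t$ in the given range. Note that $|R|,|Y|\ge n^{1-4\gamma}$.

\subsection{Choosing the partition}
If $t\ge n^{-1.1}$, let $j=r$. Otherwise, let $j\in\{2,\dots,r-1\}$ be such that $n^{-1.1}\le tn^{r-j}<n^{-0.1}$. Put
\[
d=j-1,\qquad\tau=tn^{r-j},\qquad a=\big\lfloor\tau^{-1/(j/2-\eta)}\big\rfloor.
\]
If $j\ge3$, then $\tau\ge n^{-1.1}$ gives $a\le n^{3/4}$. If $j=2$, then $\tau\ge n^{-1+2\eta}$ gives $a\le n^{1-\eta}$. In both cases $ja\le|R|$. In the other direction, $a\ge n^{\eps/r}$ if $j=r$, and $a\ge n^{1/(5r)}$ if $j<r$. Writing $\kappa=\min\{\eps,1/5\}/r$, we obtain
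\begin{equation}\label{eq:params}
a\ge n^\kappa,\qquad\tfrac12a^\eta\le\tau a^{j/2}\le a^\eta,\qquad(|Y|/n)^{r-j}\ge a^{-\eta/4}.
\end{equation}
The last inequality is trivial for $j=r$, and for $j<r$ it follows from $4r\gamma\le\eta/(20r)$. This is why $\gamma$ need not depend on $\eps$.

Set $K'=2^rK+1$, $\eta'=\eta/(4r)$ and $m=\lceil K'/(\kappa\eta')\rceil$.

\begin{claim}\label{cl:parts}
There are a constant $c>0$, disjoint sets $A_1,\dots,A_d,B\subseteq R$ of size $a$, and a family $\mathcal T$ of at least $ca$ disjoint $m$-tuples of vertices of $B$, with the following property. For every $(v_1,\dots,v_m)\in\mathcal T$ and every $k\le m$, at least $ca^d$ tuples $(u_1,\dots,u_d)\in A_1\times\dots\times A_d$ satisfy:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} no $u_i$ is adjacent to any $v_l$ with $l\ne k$;
\item\label{P2} $\{u_1,\dots,u_d,v_k\}$ lies in at least $c|Y|^{r-j}$ copies of $K_r$ whose other vertices are in $Y$.
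\end{enumerate}
\end{claim}

\begin{proof}
Choose the disjoint sets $A_1,\dots,A_d,B$ uniformly at random, and choose $\lfloor a/m\rfloor$ disjoint $m$-tuples in $B$ at random. Next pick one of these tuples, $(v_1,\dots,v_m)$. For each $k\le m$ pick $u_{k,i}\in A_i$ for $i\le d$, and $z_{k,l}\in Y$ for $l\le r-j$. All these picks are uniform and independent. Say that we \emph{succeed} if the picked vertices induce $m$ disjoint copies of $K_r$, the $k$-th of which consists of $v_k$, the $u_{k,i}$ and the $z_{k,l}$.

With probability $1-o(1)$ the $u_{k,i}$ are distinct. Given this, they and the $v_k$ form a uniformly random sequence of distinct vertices of $R$. By Lemma~\ref{lem:count}, we succeed with probability at least some constant $c_1>0$. Fix the parts and the tuples so that the conditional probability of success is at least $c_1$. Let $\mathcal T$ consist of the tuples for which it is at least $c_1/2$; these make up at least a $c_1/2$ proportion of all the tuples. For each of them and each $k$, at least $c_1a^d/4$ choices of $(u_{k,1},\dots,u_{k,d})$ leave a probability of success of at least $c_1/4$. These choices satisfy \ref{P1} and \ref{P2} for a suitable $c$.
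\end{proof}

Let $\Omega=A_1\cup\dots\cup A_d\cup B$. It suffices to prove the bound conditionally on $T\setminus\Omega$, so we fix this set and add it to $U$. For $v\in\Omega$, let $y_v=1$ if $v\in T$ and $y_v=-1$ otherwise. An $r$-clique $F\subseteq U\cup\Omega$ is present exactly when $\prod_{v\in F\cap\Omega}(1+y_v)/2=1$. Hence $X=k_r(U\cup T)$ has the expansion
\[
X=\sum_{S\subseteq\Omega}c_Sy_S,\qquad c_S=\sum_{F\supseteq S}2^{-|F\cap\Omega|},
\]
where $F$ runs over the $r$-cliques in $U\cup\Omega$. In particular, $0\le c_S\le n^{r-|S|}$, and $c_S=0$ unless $S$ is a clique with at most $r$ vertices. Since $Y\subseteq U$, a set $S$ as in \ref{P2} has $c_S\ge\lambda$, where $\lambda=2^{-r}c|Y|^{r-j}$.

We apply Corollary~\ref{cor:dec}. By \eqref{eq:params},
\begin{equation}\label{eq:norms}
t\|w_v\|_2=O(a^{\eta-1/2})=O(n^{-\kappa/3})\qquad\text{and}\qquad t\|\tilde Z\|_2=O(a^{\eta+1/2}/n)=O(n^{-1/3}).
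\end{equation}

\subsection{The weights}

\begin{claim}\label{cl:weights}
There is a constant $c'>0$ such that the following holds with probability $1-O(n^{-K'})$. Every $v\in B$ has $t|w_v|\le1$, and at least $ca/2$ vertices $v\in B$ have $t|w_v|\ge c'a^{(\eta-1)/2}$.
\end{claim}

\begin{proof}
The first assertion follows from \eqref{eq:norms}, hypercontractivity with a large constant exponent, Markov's inequality and a union bound.

For the second, fix $(v_1,\dots,v_m)\in\mathcal T$. Let $A_i^k$ be the set of vertices of $A_i$ that are adjacent to $v_k$ and to no other vertex of the tuple. Condition on all the signs $y_u^1$, and on the signs $y^0_u$ for which $u$ is in none of the sets $A_i^k$. Only neighbours of $v_k$ appear in the expression \eqref{eq:weight} for $w_{v_k}$. So $w_{v_k}$ is now a function of the signs $y^0_u$ with $u\in A_1^k\cup\dots\cup A_d^k$. In particular, $w_{v_1},\dots,w_{v_m}$ are conditionally independent.

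Each monomial of $w_{v_k}$ has at most one variable from each $A_i^k$, and the coefficient of $y^0_{u_1}\cdots y^0_{u_d}$ is $c_{\{u_1,\dots,u_d,v_k\}}$. By Claim~\ref{cl:parts}, at least $ca^d$ of these coefficients are at least $\lambda$. Lemma~\ref{lem:smallball}, applied with $\eta'$, and independence give
\[
\Pr\left(|w_{v_k}|<\lambda a^{d/2-\eta/4}\text{ for every }k\le m\right)=O(a^{-\eta'm})=O(n^{-K'}).
\]
By Markov's inequality, with probability $1-O(n^{-K'})$ this event occurs for at most half of the tuples in $\mathcal T$. Each of the other tuples contains a vertex $v$ with
\[
t|w_v|\ge t\lambda a^{d/2-\eta/4}\ge2^{-r}c\,\tau a^{d/2-\eta/2}\ge2^{-r-1}c\,a^{(\eta-1)/2},
\]
where we used \eqref{eq:params}.
\end{proof}

\subsection{Completing the argument}
Fix an integer $L\ge2K'$, and fix an outcome of the signs $y_u^0,y_u^1$ that satisfies Claim~\ref{cl:weights}. By Taylor's theorem,
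\begin{equation}\label{eq:taylor}
\left|\E_B\left[e^{it(\tilde X+\tilde Z)}\right]\right|\le\sum_{\ell=0}^{2L-1}\left|\E_B\left[e^{it\tilde X}(t\tilde Z)^\ell\right]\right|+\E_B\left[(t\tilde Z)^{2L}\right].
\end{equation}
For $\ell<2L$, the polynomial $(t\tilde Z)^\ell$ is a linear combination of monomials $y_S$ with $S\subseteq B$ and $|S|\le2Lr$. The absolute values of its coefficients sum to $n^{O(1)}$. Since $|\cos z|\le e^{-z^2/2}$ for $|z|\le1$, each such monomial satisfies
\[
\left|\E_B\left[e^{it\tilde X}y_S\right]\right|\le\prod_{v\in B\setminus S}|\cos(tw_v)|\le\exp\left(-\tfrac12(ca/2-2Lr)(c')^2a^{\eta-1}\right)=\exp(-\Omega(a^\eta)).
\]
So the sum in \eqref{eq:taylor} is $n^{-\omega(1)}$. By \eqref{eq:norms} and hypercontractivity, $\E_A\E_B[(t\tilde Z)^{2L}]=O(n^{-2L/3})$. Together with Corollary~\ref{cor:dec} and Claim~\ref{cl:weights}, this gives $|\E[e^{itX}]|^{2^d}=O(n^{-K'})$. As $K'>2^dK$, the lemma follows.\qed

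\section{Proof of Lemma~\ref{lem:bridge}}\label{sec:bridge}

By \eqref{eq:lip} and admissibility, $|W\setminus U|\ge n^{1-\gamma}$. Applying Lemma~\ref{lem:rich} to a subset of size $\lceil n^{1-2\gamma}\rceil$, we find a $\gamma$-rich set
\begin{equation}\label{eq:Rstar}
R^*\subseteq W\setminus U\qquad\text{with}\qquad n^{1-3\gamma}\le|R^*|\le2n^{1-2\gamma}.
\end{equation}
Partition $R^*$ into sets $R,Y,D,Q_0$, each of size at least $|R^*|/5$. Then $(R,Y)$ is a $\gamma$-reservoir. Delete from $D$ the at most $\sqrt n$ vertices that do not split $Y$. By Lemma~\ref{lem:cliques}, each remaining vertex of $D$ lies in at least $n^{r-1-4r\gamma}$ copies of $K_r$ whose other vertices are in $Y$. Put
\[
q=\lceil n^{1-\beta}\rceil,\qquad I=\lceil5qn^{4r\gamma}\rceil\le|D|,\qquad L=\lfloor n^{3/4}\rfloor.
\]
Order $D$ arbitrarily, and let $D_i$ consist of its first $i$ vertices.

\subsection{A family of candidate sets}
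Start with $U\cup Y$ and add the vertices of $W\setminus(U\cup R^*)$ one at a time. Consider the expected value of $k_r$ on the union of the current set with $T$. By \eqref{eq:lip} and \eqref{eq:Rstar}, it starts below $x-4qn^{r-1}$ and ends above $x$. It grows in steps of at most $n^{r-1}$. Hence some set $U_1$ in this chain satisfies
\begin{equation}\label{eq:U1}
x-4qn^{r-1}\le\E[k_r(U_1\cup T)]\le x-3qn^{r-1}.
\end{equation}

For $v\in Q_0$, let $\mu(v)=\E[k_{r-1}(N(v)\cap(U_1\cup T))]\in[0,n^{r-1}]$. Sort $Q_0$ by $\mu$, and take $\lfloor|Q_0|/q\rfloor$ consecutive groups of size $q$. One of the groups, $Q$, satisfies
\begin{equation}\label{eq:close}
|\mu(v)-\mu(v')|\le n^{r-1-\beta+4\gamma}\qquad\text{for all }v,v'\in Q.
\end{equation}
By Lemma~\ref{lem:rich}, $Q$ has a $\gamma$-rich subset of size at least $n^{1-2\beta}$. Split this subset into two nearly equal parts $Q_1$ and $Y_1$.

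Call a quadruple $(u^+,u^-,v^+,v^-)$ of distinct vertices of $Q_1$ \emph{good} if $u^+v^+$ is the only edge it spans, and this edge lies in at least $c|Y_1|^{r-2}$ copies of $K_r$ whose other vertices are in $Y_1$. Apply Lemma~\ref{lem:count} to the union of $K_r$ and two isolated vertices. It shows that, for a small enough constant $c>0$, at least a $c$ proportion of the quadruples are good. A random choice therefore gives $4L$ distinct vertices $u_a^\pm,v_b^\pm\in Q_1$, where $1\le a,b\le L$, such that $(u_a^+,u_a^-,v_b^+,v_b^-)$ is good for at least $cL^2$ pairs $(a,b)$.

For $z=(y,y')\in\{\pm1\}^L\times\{\pm1\}^L$ and $0\le i\le I$, define
\[
U_{i,z}=U_1\cup Y_1\cup D_i\cup\{u_a^{y_a}:a\le L\}\cup\{v_b^{y'_b}:b\le L\}\qquad\text{and}\qquad f_i(z)=k_r(U_{i,z}\cup T).
\]
Each of these sets satisfies $U\cup Y\subseteq U_{i,z}\subseteq W\setminus R$. We also define the decoupled count
\[
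\Phi_i(y,y')=f_i(y,y')-f_i(-y,y')-f_i(y,-y')+f_i(-y,-y').
\]

\begin{claim}\label{cl:disc}
For every $0\le i\le I$ there is $z_i$ such that $|\E[\Phi_i(z_i)]|\ge n^{r-0.9}$.
\end{claim}

\begin{proof}
The function $h(z)=\E[\Phi_i(z)]$ is a multilinear polynomial in $z$ of degree at most $r$. Let $A_{ab}$ be its coefficient of $y_ay'_b$. This is the average, over $T$ and the other coordinates of $z$, of $\sum_{y_a,y'_b\in\{\pm1\}}y_ay'_b\,f_i(z)$. For a good pair $(a,b)$, this sum counts the cliques that contain both $u_a^+$ and $v_b^+$. So at least $cL^2$ entries satisfy $A_{ab}\ge\lambda$, where $\lambda=c|Y_1|^{r-2}$.

Let $n_b\le L$ be the number of such entries in column $b$. For uniformly random $y$, Khintchine's inequality gives
\[
\E\sum_b\Big|\sum_aA_{ab}y_a\Big|\ge\frac{\lambda}{\sqrt2}\sum_b\sqrt{n_b}\ge\frac{\lambda}{\sqrt{2L}}\sum_bn_b=\Omega(\lambda L^{3/2}).
\]
Hence there are $y,y'$ with $\sum_{a,b}A_{ab}y_ay'_b=\Omega(\lambda L^{3/2})$. This sum is the coefficient of $\sigma\sigma'$ in the polynomial $(\sigma,\sigma')\mapsto h(\sigma y,\sigma'y')$, which has degree at most $r$. By multilinearity, that polynomial is bounded on $[-1,1]^2$ by $\max_z|h(z)|$. All norms on the space of bivariate polynomials of degree at most $r$ are equivalent. Therefore
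\[
\max_z|h(z)|=\Omega(\lambda L^{3/2})=\Omega\big(n^{r-7/8-2r\beta}\big),
\]
and $7/8+2r\beta<0.9$.
\end{proof}

For each $z_i=(y,y')$, join the four points $(\pm y,\pm y')$ to a fixed vertex of the cube $\{\pm1\}^{2L}$ by shortest paths. Let $\mathcal Z$ be the union of all these paths. It is connected, it does not depend on $T$, and $|\mathcal Z|\le8L(I+1)+1\le n^2$. Our candidates for $U'$ are the at most $n^3$ sets $U_{i,z}$ with $0\le i\le I$ and $z\in\mathcal Z$.

\subsection{Completing the argument}
Call $T$ \emph{typical} if the following hold:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $|k_r(U_1\cup T)-\E[k_r(U_1\cup T)]|\le n^{r-1/2}\log n$;
\item\label{T2} $|k_{r-1}(N(v)\cap(U_1\cup T))-\mu(v)|\le n^{r-3/2}\log n$ for every $v\in Q$;
\item\label{T3} $|\Phi_i(z_i)|\ge4n^{r-1}$ for every $0\le i\le I$.
\end{enumerate}
By the bounded differences inequality, $T$ is typical with probability $1-o(1)$. To see this for \ref{T3}, note that a clique contributes to $\Phi_i$ only if it contains some $u_a^\pm$ and some $v_b^\pm$. Adding or removing one vertex of $R$ therefore changes $\Phi_i(z_i)$ by $O(L^2n^{r-3})=O(n^{r-3/2})$. The resulting deviation $O(n^{r-1}\log n)$ is negligible compared with the bound in Claim~\ref{cl:disc}.

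Fix a typical $T$, and let $m_i=\max_{z\in\mathcal Z}f_i(z)$. By \eqref{eq:U1}, \ref{T1} and the choice of $D$,
\[
m_0\le k_r(U_1\cup T)+qn^{r-1}<x<k_r(U_1\cup T)+In^{r-1-4r\gamma}\le m_I.
\]
Let $i$ be the first index with $m_i\ge x$. Then $m_i<x+n^{r-1}$. By \ref{T3}, two values of $f_i$ on $\mathcal Z$ differ by at least $2n^{r-1}$, so $f_i$ also takes a value below $x$ on $\mathcal Z$. As $\mathcal Z$ is connected, it contains adjacent points $z,z'$ with $f_i(z)<x\le f_i(z')$.

The sets $U_{i,z}\cup T$ and $U_{i,z'}\cup T$ have the form $S\cup\{v\}$ and $S\cup\{v'\}$. Here $v,v'\in Q$, and $S$ consists of $U_1\cup T$ and at most $q+I$ further vertices. By \eqref{eq:lip}, \eqref{eq:close} and \ref{T2},
\begin{align*}
f_i(z')-f_i(z)&=k_{r-1}(N(v')\cap S)-k_{r-1}(N(v)\cap S)\\
&\le n^{r-1-\beta+4\gamma}+2n^{r-3/2}\log n+(q+I)n^{r-2}\le n^{r-1-\beta/2},
\end{align*}
where we used $4r\gamma\le\beta/5$. So for every typical $T$, one of the candidates $U'$ satisfies $|k_r(U'\cup T)-x|\le n^{r-1-\beta/2}$. Some candidate therefore does so with probability at least $1/(2n^3)\ge n^{-4}$.\qed

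\section{Proof of Lemma~\ref{lem:round}}\label{sec:round}

Put $\nu=\gamma'/(r+2)$, so that $\gamma=\nu/(10r)$. Fix $C$, and set
\[
\eps=\frac{\gamma}{4M\log(1/\rho)},\qquad m=\lceil\eps\log n\rceil+2,\qquad\Delta=n^{r-5r\gamma}.
\]
Then $\rho^{2m}\ge n^{-\gamma/M}$ and $4n^\eps\le2^m\le8n^\eps$. Let $(U,W,x)$ be $(r,\gamma)$-admissible, and take a $\gamma$-rich set $R^*$ as in \eqref{eq:Rstar}. By \eqref{eq:lip}, we have $k_r(U)\le x-2\Delta$ and $k_r(W\setminus R^*)\ge x$. Adding vertices one at a time, we find $U_1$ with $U\subseteq U_1\subseteq W\setminus R^*$ and
\begin{equation}\label{eq:base}
\Delta\le x-k_r(U_1)\le2\Delta.
\end{equation}

Let $\mu(v)=k_{r-1}(N(v)\cap U_1)$. By the pigeonhole principle, there are an integer $0\le\mu_0\le n^{r-1}$ and at least $n^{4/5}$ vertices $v\in R^*$ with $\mu_0\le\mu(v)\le\mu_0+n^{r-1-\gamma'}$. By Lemma~\ref{lem:rich}, these vertices contain a $\gamma$-rich set $Q^*$.

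\begin{claim}\label{cl:gadget}
There are an independent set $B=\{b_1,\dots,b_{2m}\}\subseteq Q^*$ and disjoint sets $P_0,P_1,\dots,P_{2m}\subseteq R^*\setminus B$, each of size at least $n^{1-4\gamma}$, with the following property. The vertices of $P_0$ have no neighbour in $B$, and for $i\ge1$ the only neighbour in $B$ of each vertex of $P_i$ is $b_i$.
\end{claim}

\begin{proof}
Start with $P_0=R^*$ and $Q=Q^*$. After $k$ steps we will have vertices $b_1,\dots,b_k$, sets $P_0,\dots,P_k$ of size at least $\rho^k|R^*|$, and a set $Q$ of size at least $\rho^k|Q^*|$. Choose $b_{k+1}\in Q$ that splits each of $Q,P_0,\dots,P_k$. This is possible because $Q^*$ and $R^*$ are $\gamma$-rich and $\rho^k\ge n^{-\gamma/M}$, so at most $(k+2)\sqrt n<|Q|$ vertices are excluded. Set $P_{k+1}=P_0\cap N(b_{k+1})$. Then delete $b_{k+1}$ and its neighbours from each of $Q,P_0,\dots,P_k$. After $2m$ steps the sets have the required properties.
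\end{proof}

\subsection{Prescribing the weights}
For $i\ge1$, shrink $P_i$ to size $\lceil n^{1-\nu}\rceil$. Lemma~\ref{lem:cliques} gives $k_{r-1}(P_i)=\Omega(n^{r-1-(r-1)\nu})$. Let $\mu^*=\mu_0+\lceil n^{r-1-r\nu}\rceil$, and define the targets
\[
x_{2l-1}=\mu^*\qquad\text{and}\qquad x_{2l}=\mu^*+2^{l-1}\qquad(1\le l\le m).
\]
Since $\gamma'=(r+2)\nu$ and $2^m\le8n^\eps$, for every $1\le i\le2m$ we have
\[
n^{r-1-\gamma'}\le x_i-\mu(b_i)\le k_{r-1}(P_i)-n^{r-1-\gamma'}.
\]
By \eqref{eq:lip}, the triple $\big(N(b_i)\cap U_1,\ (N(b_i)\cap U_1)\cup P_i,\ x_i\big)$ is therefore $(r-1,\gamma')$-admissible. By $\Exact(r-1,\gamma')$, there is $T_i\subseteq P_i$ with $k_{r-1}((N(b_i)\cap U_1)\cup T_i)=x_i$. Let $U_2=U_1\cup T_1\cup\dots\cup T_{2m}$. The vertex $b_i$ is adjacent to all of $T_i$ and to no vertex of any other $T_l$. Hence
\begin{equation}\label{eq:tuned}
k_{r-1}(N(b_i)\cap U_2)=x_i\qquad\text{for every }1\le i\le2m.
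\end{equation}

\subsection{Completing the argument}
Let $x'=x-m\mu^*-2^{m-1}$. Then $x-x'=O(n^{r-1}\log n)$ and $k_r(U_2)-k_r(U_1)=O(n^{r-\nu}\log n)$, and both quantities are $o(\Delta)$. So \eqref{eq:base} gives $\Delta/2\le x'-k_r(U_2)\le2\Delta$. By Lemma~\ref{lem:cliques},
\[
k_r(P_0)=\Omega(n^{r-4r\gamma})\gg\Delta\gg n^{r-\gamma'}.
\]
Thus $(U_2,U_2\cup P_0,x')$ is $(r,\gamma')$-admissible. By $\Approx(r,\gamma')$, there is $T_0\subseteq P_0$ with $|k_r(U_2\cup T_0)-x'|\le n^\eps$. The integer
\[
\ell=x-m\mu^*-k_r(U_2\cup T_0)
\]
is then within $n^\eps$ of $2^{m-1}$, so $0\le\ell<2^m$. Write $\ell=\sum_{l=1}^m\ell_l2^{l-1}$ with $\ell_l\in\{0,1\}$. Let $B'$ contain $b_{2l}$ if $\ell_l=1$, and $b_{2l-1}$ if $\ell_l=0$.

Finally, set $S=U_2\cup T_0\cup B'$, so that $U\subseteq S\subseteq W$. A clique in $S$ has at most one vertex in $B'$, and if it has one, then it avoids $T_0$. By \eqref{eq:tuned},
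\[
k_r(S)=k_r(U_2\cup T_0)+\sum_{b\in B'}k_{r-1}(N(b)\cap U_2)=k_r(U_2\cup T_0)+m\mu^*+\ell=x.
\]
This proves $\Exact(r,\gamma)$.\qed

\begin{thebibliography}{99}
\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov, Induced subgraphs of prescribed size, \emph{J. Graph Theory} 43 (2003), 239--251.
\bibitem{Ber} R.~Berkowitz, A local limit theorem for cliques in $G(n,p)$, arXiv:1811.03527.
\bibitem{BS} B.~Bukh and B.~Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.
\bibitem{CHZ} A.~Cohen Antonir, I.~Hoshen and M.~Zhukovskii, A local central limit theorem for clique counts in sparse random graphs, arXiv:2608.16882.
\bibitem{Erd45} P.~Erd\H{o}s, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.
\bibitem{Erd92} P.~Erd\H{o}s, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.
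\bibitem{EGPS} P.~Erd\H{o}s, M.~Goldberg, J.~Pach and J.~Spencer, Cutting a graph into two dissimilar halves, \emph{J. Graph Theory} 12 (1988), 121--131.
\bibitem{ES} P.~Erd\H{o}s and E.~Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} 2 (1972), 295--299.
\bibitem{FKS} J.~Fox, M.~Kwan and L.~Sauermann, Combinatorial anti-concentration inequalities, with applications, \emph{Math. Proc. Cambridge Philos. Soc.} 171 (2021), 227--248.
\bibitem{Gre} A.~Grebennikov, Optimal bound for the polynomial Littlewood--Offord problem, arXiv:2610.08708.
\bibitem{KSSS} M.~Kwan, A.~Sah, L.~Sauermann and M.~Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture, \emph{Forum Math. Pi} 11 (2023), e21.
\bibitem{KSa} M.~Kwan and L.~Sauermann, An algebraic inverse theorem for the quadratic Littlewood--Offord problem, and an application to Ramsey graphs, \emph{Discrete Anal.} (2020), arXiv:1909.02089.
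\bibitem{KS} M.~Kwan and B.~Sudakov, Ramsey graphs induce subgraphs of quadratically many sizes, \emph{Int. Math. Res. Not.} (2020), 1621--1638, arXiv:1711.02937.
\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.
\bibitem{MNV} R.~Meka, O.~Nguyen and V.~Vu, Anti-concentration for polynomials of independent random variables, \emph{Theory Comput.} 12 (2016), Paper 11.
\bibitem{NST} B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, Ramsey graphs induce subgraphs of many different sizes, \emph{Combinatorica} 39 (2019), 215--237.
\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{PR} H.~J.~Pr\"omel and V.~R\"odl, Non-Ramsey graphs are $c\log n$-universal, \emph{J. Combin. Theory Ser. A} 88 (1999), 379--384.
\bibitem{SS} A.~Sah and M.~Sawhney, Local limit theorems for subgraph counts, \emph{J. Lond. Math. Soc.} 105 (2022), 950--1011.
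\end{thebibliography}

\end{document}
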